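\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcZ}{\mathcal{Z}}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Coker}{Coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
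\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Semiampleness without bigness over $\Fp$]
{On semiampleness without bigness over the algebraic closure of a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a normal prime Cartier divisor on a normal projective variety over the algebraic closure of a finite field. We prove that $D$ is semiample if its normal bundle is numerically equivalent to $dM$, where $M$ is a non-trivial globally generated line bundle and $d>4$. The dimension is arbitrary, $D$ need not be big, and nothing is assumed about the canonical divisor. The main ingredient is that, in positive characteristic, a family of divisors with torsion normal bundles moves as soon as the normal bundle is positive along the base.
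\end{abstract}

\maketitle

\section{Introduction}

Semiampleness of a line bundle is not a numerical property in general. Over $\Fp$ it is, because numerically trivial line bundles are torsion there. One therefore expects numerical criteria for semiampleness over $\Fp$ which have no counterpart over other fields.

The known criteria mostly rest on bigness or on a comparison with the canonical divisor. By Artin \cite{Artin} and Keel \cite{Keel}, nef and big line bundles on surfaces over $\Fp$ are semiample. Martinelli, Nakamura and Witaszek \cite{MNW}, extending a theorem of Keel, proved that a nef and big line bundle $L$ on a log canonical threefold $(X,\Delta)$ over $\Fp$ is semiample if $L-(K_X+\Delta)$ is nef and big. They removed both bigness assumptions for surfaces, and Nakamura and Witaszek \cite{NW} removed the bigness of $L$ for threefolds when $p>5$. For recent work on abundance for threefolds, see \cite{BWX} and \cite{OpenAI}.

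Bigness is used in \cite{MNW} through Keel's theorem, which reduces the semiampleness of a nef and big line bundle to that of its restriction to a divisor. Without bigness this reduction breaks down. Totaro \cite{Totaro} found a smooth curve on a rational surface over $\Fp$ which has torsion normal bundle, although no multiple of it moves. What survives is a criterion going back to Mumford \cite{Mumford}: in positive characteristic an effective Cartier divisor $D$ is semiample if $\mcO_D(D)$ itself is globally generated (Lemma \ref{lemma:moving}). Totaro's curve shows that this hypothesis cannot be replaced by its numerical version.

We show that a numerical criterion does hold once the normal bundle has some positivity, even if it is very far from being big.

\begin{theorem}\label{theorem:main}
Let $X$ be a normal projective variety over $\Fp$, and let $D$ be an effective Cartier divisor with irreducible support. Suppose that
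\[
\mcO_D(D)\equiv dM
\]
for a rational number $d$ and a globally generated line bundle $M$ on $D$. Let $r$ be the dimension of the image of the morphism defined by $M$. Then $D$ is semiample in each of the following cases:
\begin{itemize}
\item[(1)] $r=1$ and $d>4$;
\item[(2)] $r\ge 2$, $d>3$, and $D$ is normal.
\end{itemize}
\end{theorem}

Here $D$ has numerical dimension $r+1$, so it is not big unless $\dim X=r+1$. The fibers of the morphism defined by $M$ are arbitrary. In particular they may be of general type, and the order of $\mcO_D(D)$ on them plays no role.

\begin{corollary}\label{corollary:curve}
Let $L$ be a $\mbQ$-Cartier $\mbQ$-divisor on a normal projective variety over $\Fp$ which is numerically a positive multiple of a prime Cartier divisor $D$. Suppose that $\mcO_D(D)\equiv g^*A$, where $g\colon D\to B$ is a morphism onto a smooth projective curve of genus $\gamma$ and $A$ is a $\mbQ$-divisor with $\deg A>2\gamma+6$. Then $L$ is semiample.
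\end{corollary}

\begin{remark}\label{remark:limits}
Theorem \ref{theorem:main} fails for $r=0$ (Example \ref{example:totaro}) and over all other algebraically closed fields (Example \ref{example:fields}). Some lower bound on $d$ is needed: Example \ref{example:half} has $p=2$, $r=1$ and $d=1/2$. We do not know the optimal bound.

The theorem does not settle the base point free theorem of \cite{MNW}, or abundance, in higher dimensions. We do not know how to deduce its hypothesis from a condition on $K_X+\Delta$.
\end{remark}

Case (1) is the harder one. It rests on the following result, which says that divisors like Totaro's cannot form a family with positive normal bundle. Here $D$ may be reducible and non-reduced, and any amount of positivity suffices.

\begin{theorem}\label{theorem:family}
Let $f\colon X\to T$ be a morphism of normal projective varieties over an algebraically closed field $k$ of characteristic $p>0$, with $\dim T\ge1$. Let $D$ be an effective Cartier divisor with $f(D)=T$. Suppose that
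\[
\mcO_D(mD)\cong (f^*A)|_D
\]
for an integer $m>0$ and an ample line bundle $A$ on $T$. Then $D$ is semiample on the generic fiber of $f$, and
\[
\kappa(D)=\nu(D)=\dim T+1.
\]
If $k=\Fp$ and $\dim T=1$, then $D$ is semiample.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{theorem:family} counts the functions on the thickenings $aD$, for $a\le b$, which do not extend to $bD$. A degree computation on $T$ bounds the total by $O(b)$. If $D$ does not move, Frobenius produces at least a constant times $b\log b$ of them. Logarithmic growth of this kind was computed on Totaro's surfaces by Du \cite[Theorem 1.2 and Corollary 4.2]{Du}. The new point is the upper bound, Proposition \ref{proposition:linear}.

The other two ingredients adapt known methods. We extend a pencil from $D$ to $X$ by Bogomolov instability, as Reider \cite{Reider} and Serrano \cite{Serrano} did for big divisors in characteristic zero. In case (2) we extend a morphism over thickenings of $D$ after composing it with Frobenius, as Litt \cite{Litt} did for ample divisors.
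\end{remark}

Section \ref{section:pre} collects the results that we quote and three lemmas. Theorem \ref{theorem:family} is proved in Section \ref{section:family}. In Section \ref{section:reduction} we deduce case (1) of the main theorem from it, and Section \ref{section:higher} treats case (2). Section \ref{section:proof} concludes the proofs of Theorem \ref{theorem:main} and Corollary \ref{corollary:curve}. The examples announced in Remark \ref{remark:limits} are in Section \ref{section:example}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Varieties are integral. An \emph{alteration} is a generically finite surjective morphism of projective varieties.
\item An effective Cartier divisor is also regarded as a closed subscheme. Thus $aD$ is defined by the ideal $\mcO_X(-aD)$.
\item We write $\equiv$ for numerical equivalence, $\kappa$ for the Iitaka dimension, and $\nu$ for the numerical dimension of a nef divisor.
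\item $F$ is the absolute Frobenius. If $q=p^e$, then $F^e$ maps $qD$ to $D$. Hence a line bundle $M$ on $D$ gives a line bundle $F^{e*}M$ on $qD$, whose restriction to $D$ is $M^{q}$.
\item In intersection numbers we omit pullbacks from the notation.
\end{itemize}

\section{Preliminaries}\label{section:pre}

\subsection{Nef divisors}
Let $D$ be an effective Cartier divisor on a projective variety of dimension $n$, and let $H$ be ample. If $N=\mcO_D(D)$ is nef, then $D$ is nef, and $D^{j+1}\cdot H^{n-j-1}$ is the degree of $N^j\cdot H^{n-j-1}$ on $D$. So if $N$ is numerically a positive multiple of the pullback of an ample line bundle by a morphism with $r$-dimensional image, then
\begin{equation}\label{eq:nu}
\nu(D)=r+1.
\end{equation}

Under a surjective morphism of normal projective varieties, pullback preserves $\kappa$ and $\nu$. Moreover, a line bundle is semiample if its pullback is \cite[proof of Lemma 2.10]{Keel}. Every projective variety over an algebraically closed field has a smooth alteration \cite{deJong}.

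\subsection{Varieties over $\Fp$}
The ground field enters only through the next two results.

\begin{proposition}[{\cite[Lemma 2.16]{Keel}}]\label{proposition:torsion}
On a projective scheme over $\Fp$, every numerically trivial line bundle is torsion.
\end{proposition}

\begin{theorem}[{\cite{Artin}, \cite[Corollary 0.3]{Keel}}]\label{theorem:artin}
On a projective surface over $\Fp$, every nef and big line bundle is semiample.
\end{theorem}

\subsection{Bogomolov's inequality}

\begin{theorem}[Langer {\cite[Theorem 3.2]{Langer}}]\label{theorem:bogomolov}
Let $X$ be a normal projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic $p>0$, and let $H$ be ample. Let $\mcE$ be a vector bundle of rank two with
\[
\big(4c_2(\mcE)-c_1(\mcE)^2\big)\cdot H^{n-2}<0.
\]
Then $F^{e*}\mcE$ is not slope semistable with respect to $H$ for some $e\ge0$.
\end{theorem}

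\begin{proof}
The cited theorem is for smooth varieties and allows nef polarizations. Apply it to the pullbacks of $\mcE$ and $H$ to a smooth alteration. Exceptional divisors do not contribute to slopes, so a Frobenius pullback of $\mcE$ is unstable on a finite normal cover of $X$. We may assume that the extension of function fields is normal. The maximal destabilizing subsheaf is unique, so it descends to a purely inseparable cover of $X$. Such a cover is dominated by a power of Frobenius.
\end{proof}

\subsection{Criteria for a divisor to move}
For a trivial normal bundle, the first lemma is contained in \cite[Lemma 4.1]{Totaro}; see also \cite[Lemma 3.3]{Du}. The proof in general is the same.

\begin{lemma}\label{lemma:moving}
Let $Y$ be a projective variety over a field $K$ of characteristic $p>0$, and let $E$ be an effective Cartier divisor. If $\mcO_E(E)$ is globally generated, then $E$ is semiample.
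\end{lemma}

\begin{proof}
Let $s$ be a section of $\mcO_E(E)=\mcO_Y(E)/\mcO_Y$. Then $s^{p^j}$ is a well-defined section of $\mcO_Y(p^jE)/\mcO_Y$. The images of these sections in the finite-dimensional space $H^1(Y,\mcO_Y)$ are linearly dependent. Hence some combination $s^{p^e}+\sum_{j<e}c_js^{p^j}$ with $c_j\in K$ lifts to a section of $\mcO_Y(p^eE)$. Its restriction to $E$ is $s^{\otimes p^e}$. Thus no point of $E$ lies in the stable base locus of $E$.
\end{proof}

\begin{lemma}\label{lemma:descent}
Let $D$ be a nef effective Cartier divisor on a normal projective variety $X$ over an algebraically closed field $k$. Suppose that there are an alteration $\pi\colon X'\to X$ and a surjective morphism $h\colon X'\to Y$ to a projective variety with $\dim Y=\nu(D)$, such that $\pi^*D$ does not dominate $Y$. Then $\kappa(D)=\nu(D)$. If $k=\Fp$ and $\nu(D)=2$, then $D$ is semiample.
\end{lemma}

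\begin{proof}
After normalizing $X'$ and taking the Stein factorization, the generic fiber of $h$ is geometrically irreducible. Flatten $h$ by a birational modification of $Y$ \cite{RG}, replace $Y$ by a smooth alteration, and replace $X'$ by the normalization of the reduced base change. Then $Y$ is smooth, and $h$ is equidimensional with connected fibers. In particular, each component of $\pi^*D$ maps onto a prime divisor of $Y$.

Let $G$ be the smallest $\mbQ$-divisor on $Y$ such that $E=h^*G-\pi^*D$ is effective. Since $-E$ is $h$-nef, a fiber which meets $\Supp E$ is contained in it. If $E\neq0$, then $\Supp E$ contains the full preimage of a prime divisor, which contradicts the minimality of $G$. Therefore $\pi^*D=h^*G$.

It follows that $G$ is nef with $\nu(G)=\dim Y$, so it is big. This gives the first assertion, and Theorem \ref{theorem:artin} gives the second.
\end{proof}

The use of the Albanese map in the next proof follows Totaro \cite{Totaro2000}.

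\begin{lemma}\label{lemma:disjoint}
Let $Y$ be a smooth projective variety of dimension at least two over an algebraically closed field. Let $D'$ and $D''$ be disjoint non-zero effective divisors with torsion normal bundles. Then there is a morphism from $Y$ onto a curve which maps $D'+D''$ to a finite set.
\end{lemma}

\begin{proof}
Fix an ample divisor $H$, and set $\langle P,P'\rangle=P\cdot P'\cdot H^{\dim Y-2}$. By the Hodge index theorem, two non-zero nef classes which are orthogonal for this form are proportional. So for suitable positive integers $a'$ and $a''$, the line bundle $P=\mcO_Y(a'D'-a''D'')$ lies in $\Pic^0(Y)$ and is trivial on $D'$. If $P$ is torsion, multiples of $D'$ and $D''$ span a base point free pencil, and we are done.

Otherwise the closure of the subgroup generated by $P$ contains a non-zero abelian subvariety $J\subset\Pic^0(Y)_{\mathrm{red}}$. All members of $J$ are trivial on every smooth projective curve mapping to $D'$. By duality, the non-constant morphism $\alpha\colon Y\to\Alb(Y)\to J^\vee$ contracts every such curve.

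Let $\Theta$ be the pullback by $\alpha$ of an ample class. Then $\langle\Theta,D'\rangle=0$, so $\Theta$ is proportional to $D'$. Hence $\langle\Theta,\Theta\rangle=\langle\Theta,D''\rangle=0$. This means that $\alpha(Y)$ is a curve and that $\alpha$ also maps $D''$ to a finite set.
\end{proof}

\section{Moving divisors in families}\label{section:family}

In this section we prove Theorem \ref{theorem:family}, whose notation we keep. Let $\eta$ be the generic point of $T$, and set
\[
N=\mcO_D(D),\qquad R_a=H^0(aD_\eta,\mcO_{aD_\eta}).
\]
Dimensions of vector spaces are taken over $k(T)$.

For a coherent sheaf $\mcG$ on $T$, put $\deg\mcG=c_1(\mcG)\cdot A^{\dim T-1}$, where $c_1(\mcG)$ is the Weil divisor class computed on the smooth locus. This degree is additive in exact sequences, and
\[
\deg(\mcG\otimes A)=\deg\mcG+A^{\dim T}\rk\mcG.
\]
The degrees of the subsheaves of a fixed $\mcG$ are bounded above. Indeed, this is clear for the torsion subsheaf of $\mcG$, and the quotient embeds in a direct sum of line bundles.

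\begin{proposition}\label{proposition:linear}
There is a constant $c$ such that for every $b\ge1$,
\[
\sum_{a=1}^{b}\dim\Coker(R_b\to R_a)\le cb.
\]
\end{proposition}

\begin{proof}
Choose a very ample line bundle $H$ on $X$ such that
\begin{equation}\label{eq:vanishing}
R^1f_*(H|_D\otimes N^{-j})=0
\end{equation}
for $0\le j<m$. Since $N^m$ is pulled back from $T$, this holds for all $j$. A set of generating sections of $H$ gives an exact sequence of vector bundles
\[
0\longrightarrow\mcO_X\longrightarrow\mcV^0\longrightarrow\mcV^1\longrightarrow0,
\]
where $\mcV^0$ is a direct sum of copies of $H$.

Set $\mcG^i_j=f_*(\mcV^i|_D\otimes N^{-j})$ and $\theta=A^{\dim T}/m>0$. We have $\mcG^i_{j+m}\cong\mcG^i_j\otimes A^{-1}$. Hence there is a constant $c_0$ such that, for all $i$, $j$ and all coherent subsheaves $\mcS\subset\mcG^i_j$,
\begin{equation}\label{eq:graded}
\deg\mcS\le-\theta j\rk\mcS+c_0,
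\qquad
\deg\mcG^0_j\ge-\theta j\rk\mcG^0_j-c_0.
\end{equation}

Fix $b$, and put $\mcK^i=f_*(\mcV^i|_{bD})$. The induced map $\partial\colon\mcK^0\to\mcK^1$ has kernel $\mcZ=f_*\mcO_{bD}$. Let $\mcI$ be its image. For $0\le j\le b$, let $\Fil^j\mcK^i$ be the subsheaf of sections vanishing on $jD$. Then $\gr^j\mcK^i\subset\mcG^i_j$ for $0\le j<b$. By \eqref{eq:vanishing},
\begin{equation}\label{eq:exact}
\gr^j\mcK^0=\mcG^0_j,
\qquad
\mcK^0/\Fil^a\mcK^0=f_*(\mcV^0|_{aD}).
\end{equation}

Give $\mcZ\subset\mcK^0$ and $\mcI\subset\mcK^1$ the induced filtrations. For any of these filtered sheaves $\mcS$, define
\[
w(\mcS)=\sum_{j=0}^{b-1}j\rk\gr^j\mcS=\sum_{a=1}^{b}\rk\Fil^a\mcS.
\]
Summing \eqref{eq:graded} over the graded pieces gives
\begin{align*}
\deg\mcK^0&\ge-\theta\, w(\mcK^0)-c_0b,\\
\deg\mcZ&\le-\theta\, w(\mcZ)+c_0b,\\
\deg\mcI&\le-\theta\, w(\mcI)+c_0b.
\end{align*}
As $\deg\mcK^0=\deg\mcZ+\deg\mcI$ and $\theta>0$, we obtain
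\begin{equation}\label{eq:weights}
w(\mcI)+w(\mcZ)-w(\mcK^0)\le\frac{3c_0}{\theta}\,b.
\end{equation}

The left-hand side of \eqref{eq:weights} is the sum, over $1\le a\le b$, of the ranks of the sheaves
\[
\frac{\Fil^a\mcI}{\partial(\Fil^a\mcK^0)}
\cong
\frac{\partial^{-1}(\Fil^a\mcK^1)}{\Fil^a\mcK^0+\mcZ}.
\]
By \eqref{eq:exact}, the quotient $\partial^{-1}(\Fil^a\mcK^1)/\Fil^a\mcK^0$ is the kernel of the map $f_*(\mcV^0|_{aD})\to f_*(\mcV^1|_{aD})$, which is $f_*\mcO_{aD}$. So the displayed sheaf is the cokernel of $f_*\mcO_{bD}\to f_*\mcO_{aD}$, and \eqref{eq:weights} is the desired inequality.
\end{proof}

The estimate in the other direction involves only the generic fiber.

\begin{proposition}\label{proposition:log}
Suppose that $D_\eta$ is not semiample. Then for $e\ge1$ and $b=2mp^e$,
\[
\sum_{a=1}^{b}\dim\Coker(R_b\to R_a)\ge e(p-1)p^{e-1}.
\]
\end{proposition}

\begin{proof}
We work on $X_\eta$ and write $E=D_\eta$. The line bundle $\mcO_E(mE)$ is trivial. For $0\le j<a$, let $\Lambda_j(a)$ be the image of the restriction map
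\[
H^0\big(\mcO_{(a-j)E}(-jE)\big)\longrightarrow H^0\big(\mcO_E(-jE)\big).
\]
This is the $j$-th graded piece of $R_a$ for the filtration by order of vanishing along $E$. For $j<a\le b$, the $j$-th graded piece of the image of $R_b$ in $R_a$ is the subspace $\Lambda_j(b)\subset\Lambda_j(a)$. Therefore
\begin{equation}\label{eq:pairs}
\sum_{a=1}^{b}\dim\Coker(R_b\to R_a)=\sum_{0\le j<a\le b}\dim\big(\Lambda_j(a)/\Lambda_j(b)\big).
\end{equation}

Take $j=mi$ with $1\le i\le p^e$, and let $q_i$ be the largest power of $p$ dividing $i$. Note that $j+q_i\le2j\le b$. Pulling back a trivialization of $\mcO_E(mE)$ by a power of Frobenius shows that $\mcO_{q_iE}(mq_iE)$ is trivial. Hence so is $\mcO_{q_iE}(-jE)$. It follows that $\Lambda_j(a)$ contains a nowhere vanishing section whenever $j<a\le j+q_i$.

On the other hand, $\Lambda_j(b)$ contains no such section. Otherwise $\mcO(-jE)$ would be trivial on $(b-j)E$, hence on $jE$, and $E$ would be semiample by Lemma \ref{lemma:moving}.

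Thus $j=mi$ contributes at least $q_i$ to \eqref{eq:pairs}. For $0\le l<e$, there are $(p-1)p^{e-l-1}$ values of $i$ with $q_i=p^l$. Summing over $l$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:family}]
If $D_\eta$ were not semiample, Propositions \ref{proposition:linear} and \ref{proposition:log} would give $e(p-1)p^{e-1}\le2cmp^e$ for all $e$, which is absurd.

So a multiple of $D_\eta$ is the pullback of an ample divisor by a surjective morphism $X_\eta\to Y_\eta$. Since $D_\eta$ is non-zero and has torsion normal bundle, this ample divisor is supported on a non-empty finite set. Hence $Y_\eta$ is a curve.

Choose a projective model $Y$ of $Y_\eta$ over $T$, and resolve the rational map $X\dashrightarrow Y$ by its graph. The pullback of $D$ does not dominate $Y$, and $\dim Y=\dim T+1=\nu(D)$ by \eqref{eq:nu}. The remaining assertions follow from Lemma \ref{lemma:descent}.
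\end{proof}

\section{Reduction to families}\label{section:reduction}

In Theorem \ref{theorem:main}, the morphism defined by $M$ is given only on $D$. We now extend a Frobenius power of it to a rational map on $X$, and then deal with the base locus.

\begin{theorem}\label{theorem:pencil}
Let $X$ be a normal projective variety over $\Fp$, and let $D$ be an effective Cartier divisor with irreducible support. Let $g\colon D\to\mbP^1$ be a surjective morphism, and put $M=g^*\mcO(1)$. If $\mcO_D(D)\equiv dM$ for a rational number $d>4$, then $D$ is semiample.
\end{theorem}

\begin{proof}
Let $n=\dim X$, and fix an ample divisor $H$. The divisor $D$ is nef with $\nu(D)=2$. By Theorem \ref{theorem:artin} we may assume that $n\ge3$. Every intersection number containing the factor $D^3$ vanishes.

Let $\mcE$ be the kernel of the surjection $\mcO_X^{\oplus2}\to M$ defining $g$. It is a vector bundle of rank two, since $M$ is a line bundle on a Cartier divisor. Its formation commutes with pullback by dominant morphisms of varieties. The exact sequence defining $\mcE$ gives, numerically,
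\begin{equation}\label{eq:chern}
c_1(\mcE)=-D,\qquad c_2(\mcE)=c_1(M)\cap[D]=\frac1d\,D^2.
\end{equation}
As $d>4$, Theorem \ref{theorem:bogomolov} shows that $F^{e*}\mcE$ is unstable for some $e$. Replace $D$ by $p^eD$, and replace $M$ and its two sections by their pullbacks under $F^e$. This preserves the hypotheses and the number $d$, and it replaces $\mcE$ by $F^{e*}\mcE$. So we may assume that $\mcE$ is unstable.

A destabilizing subsheaf defines a line in the generic fiber $k(X)^{\oplus2}$ of $\mcE$, hence a rational map $u\colon X\dashrightarrow\mbP^1$. Choose a normal projective birational model $\pi\colon X'\to X$ on which this line extends to a subbundle of both $\pi^*\mcE$ and $\mcO_{X'}^{\oplus2}$. We get a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&\mcO_{X'}(-A)\ar[r]\ar[d]&\pi^*\mcE\ar[r]\ar[d]&\mcO_{X'}(A-\pi^*D)\ar[r]\ar[d]&0\\
0\ar[r]&\mcO_{X'}(-G)\ar[r]&\mcO_{X'}^{\oplus2}\ar[r]&\mcO_{X'}(G)\ar[r]&0,
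}
\]
where $\mcO_{X'}(G)=u^*\mcO(1)$. Let $\Phi$ and $C$ be the zero divisors of the left and right vertical maps. Then
\[
A\sim G+\Phi,\qquad \pi^*D=\Phi+C.
\]
Passing to cokernels gives a surjection $\pi^*M\to\mcO_C(G)$ which respects the two generating sections. Therefore
\begin{equation}\label{eq:agree}
u|_C=g\circ\pi|_C.
\end{equation}

\begin{claim}\label{claim:numerics}
We have $G\cdot D^2\cdot H^{n-3}=0$, and $C$ contains the strict transform of $\Supp D$.
\end{claim}

\begin{proof}
Put $P=\pi^*D-2A$. Instability means that $P\cdot H^{n-1}>0$. For $t\ge0$, the class $H_t=H+tD$ is ample on $X$. The top row of the diagram and \eqref{eq:chern} give
\[
P^2\cdot H_t^{n-2}=\Big(1-\frac4d\Big)D^2\cdot H_t^{n-2}>0.
\]
By the Hodge index theorem, $P\cdot H_t^{n-1}\neq0$. By continuity, the polynomial
\[
P\cdot H_t^{n-1}=P\cdot H^{n-1}+(n-1)\,t\,P\cdot D\cdot H^{n-2}+\binom{n-1}{2}t^2\,P\cdot D^2\cdot H^{n-3}
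\]
is positive for all $t\ge0$. Now
\[
P\cdot D^2\cdot H^{n-3}=-2\,G\cdot D^2\cdot H^{n-3}-2\,\Phi\cdot D^2\cdot H^{n-3},
\]
and neither term on the right is positive. So both vanish, which proves the first assertion.

The polynomial is therefore linear, and $P\cdot D\cdot H^{n-2}\ge0$. Since $C\equiv\frac12(\pi^*D+P)+G$, we get $C\cdot D\cdot H^{n-2}>0$. Hence $C$ is not $\pi$-exceptional. The second assertion follows because $\Supp D$ is irreducible.
\end{proof}

Let $Y$ be the normalization of the graph of $u$ in $X\times\mbP^1$. We write $u\colon Y\to\mbP^1$ for the second projection, $D_Y$ for the pullback of $D$, and $g$ for the induced morphism $D_Y\to\mbP^1$. Let $S\subset Y$ be the strict transform of $\Supp D$. By \eqref{eq:agree} and Claim \ref{claim:numerics}, we have $u|_S=g|_S$. In particular, $u(S)=\mbP^1$.

\vspace{2mm}
\noindent
\textbf{Case 1.} Assume that $\Supp D_Y=S$.

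Then $\mcO_{D_Y}(D_Y)\equiv d\,u^*\mcO(1)|_{D_Y}$. By Proposition \ref{proposition:torsion}, the hypothesis of Theorem \ref{theorem:family} holds for $u$ and $D_Y$. Thus $D_Y$ is semiample, and so is $D$.

\vspace{2mm}
\noindent
\textbf{Case 2.} Assume that $D_Y$ has components other than $S$.

Let $E$ be such a component. It is exceptional over $X$ and finite over $X\times\mbP^1$, so its image is $Z\times\mbP^1$ for a subvariety $Z\subset D$ of dimension $n-2$. Every component of $D_Y$ contributes a non-negative amount to
\[
u^*\mcO(1)\cdot D\cdot H^{n-3}\cdot D_Y,
\]
which is zero by Claim \ref{claim:numerics}. The contribution of $E$ is a positive multiple of $M\cdot H^{n-3}\cdot Z$. Hence $g(Z)$ is a point, and $E\cap S$ lies in a single fiber of $u$.

On the generic fiber of $u$, the divisor $D_Y$ is therefore a sum $D'+D''$ of disjoint non-zero effective Cartier divisors, where $D'$ is supported on $S$. The morphism $g$ sends $D'$ to the generic point of $\mbP^1$ and $D''$ to a finite set, so $M$ is trivial on both. By Proposition \ref{proposition:torsion}, a positive power of $\mcO_D(D)$ is a power of $M$. Thus $D'$ and $D''$ have torsion normal bundles.

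Apply Lemma \ref{lemma:disjoint} on a smooth alteration of an irreducible component of the geometric generic fiber of $u$. This alteration and the resulting morphism to a curve are defined over a finite extension of $k(\mbP^1)$. Taking projective models, we obtain an alteration of $X$ with a morphism onto a surface which is not dominated by the pullback of $D$. By Lemma \ref{lemma:descent}, the divisor $D$ is semiample.
\end{proof}

\section{Semiampleness for higher-dimensional images}\label{section:higher}

When $r\ge2$, the relevant obstruction groups vanish after a Frobenius twist. This comes from the following asymptotic form of Mumford's vanishing theorem, for which we include a proof.

\begin{lemma}\label{lemma:vanishing}
Let $Y$ be a normal projective variety over an algebraically closed field. Let $g\colon Y\to\mbP^r$ be a morphism with $\dim g(Y)\ge2$, and put $M=g^*\mcO(1)$. If $P$ is a $g$-numerically trivial line bundle, then $H^1(Y,P\otimes M^{-l})=0$ for $l\gg0$.
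\end{lemma}

\begin{proof}
Suppose first that $Y$ is a surface. The group injects into the corresponding group on a resolution, so we may assume that $Y$ is smooth. The morphism $g$ is generically finite, so $R^1g_*(\omega_Y\otimes P^{-1})=0$ by relative vanishing for surfaces, which holds in every characteristic \cite[Theorem 10.4]{Kollar}. Serre vanishing on $\mbP^r$ gives $H^1(Y,\omega_Y\otimes P^{-1}\otimes M^l)=0$ for $l\gg0$, and we conclude by duality.

Now let $\dim Y\ge3$, and let $\mcH^j$ be the cohomology sheaves of the normalized dualizing complex of $Y$. We have $\mcH^{-1}=0$, because $Y$ has depth at least two at closed points. By Fujita vanishing \cite{Fujita}, there is a very ample line bundle $H$ such that the sheaves $\mcH^j\otimes P^{-1}\otimes M^l\otimes H$ have no higher cohomology for any $j$ and any $l\ge0$. By duality,
\[
H^1(Y,P\otimes M^{-l}\otimes H^{-1})=0\qquad\text{for all }l\ge0.
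\]
A general $Y'\in|H|$ is a normal variety with $\dim g(Y')\ge2$, and $H^1(Y,P\otimes M^{-l})$ injects into the corresponding group on $Y'$. We conclude by induction.
\end{proof}

\begin{theorem}\label{theorem:higher}
Let $X$ be a projective variety over $\Fp$, and let $D$ be a normal prime Cartier divisor. Let $g\colon D\to\mbP^r$ be a surjective morphism with $r\ge2$, and put $M=g^*\mcO(1)$. If $\mcO_D(D)\equiv dM$ for a rational number $d>3$, then $D$ is semiample.
\end{theorem}

\begin{proof}
Write $N=\mcO_D(D)$. By Proposition \ref{proposition:torsion}, there is $m>0$ such that $md$ is an integer and $N^m\cong M^{md}$. Applying Lemma \ref{lemma:vanishing} to $N^{-a}$ for $0\le a<m$, we find $l_0$ such that
\begin{equation}\label{eq:h1}
H^1(D,N^{-a}\otimes M^{j})=0\qquad\text{whenever }ad-j\ge l_0.
\end{equation}

Fix $q=p^e\ge l_0$. The pullbacks under $F^e$ of the sections defining $g$ generate $F^{e*}M$, so they define a morphism $g_q\colon qD\to\mbP^r$. Let $\bar g$ be its restriction to $D$. Then $\bar g^*\mcO(1)=M^q$.

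We claim that $g_q$ extends to $aD$ for every $a\ge q$. The obstruction to extending a morphism from $aD$ to $(a+1)D$ lies in $H^1(D,\bar g^*T_{\mbP^r}\otimes N^{-a})$. The Koszul complex gives an exact sequence
\[
0\longrightarrow T_{\mbP^r}\longrightarrow\mcO(2)^{\oplus\binom{r+1}{2}}\longrightarrow\mcQ\longrightarrow0,
\]
where $\mcQ$ is a subbundle of a direct sum of copies of $\mcO(3)$. For $a\ge q$ we have $ad>3q$. Hence $H^0(D,M^{3q}\otimes N^{-a})=0$, and $H^1(D,M^{2q}\otimes N^{-a})=0$ by \eqref{eq:h1}. So the obstruction group vanishes, and the claim follows.

Let $G$ be the pullback of $\mcO(1)$ by an extension of $g_q$ to $mqD$. Pulling back $N^m\cong M^{md}$ by $F^e$ shows that $\mcO_X(mqD)$ and $G^{md}$ are isomorphic on $qD$. The kernel of $\Pic((a+1)D)\to\Pic(aD)$ is a quotient of $H^1(D,N^{-a})$, which vanishes for $a\ge q$ by \eqref{eq:h1}. Therefore
\[
\mcO_{mqD}(mqD)\cong G^{md}.
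\]
This line bundle is globally generated, so Lemma \ref{lemma:moving} applies to $mqD$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The image of the morphism defined by $M$ has dimension $r$. So $r+1$ general sections generate $M$ and define a surjective morphism $g\colon D\to\mbP^r$ with $M=g^*\mcO(1)$. Case (1) is now Theorem \ref{theorem:pencil}, and case (2) is Theorem \ref{theorem:higher}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:curve}]
By the existence theorem for special divisors \cite{KL}, there is a finite morphism $B\to\mbP^1$ of degree $\delta\le(\gamma+3)/2$. Let $M$ be the pullback of $\mcO(1)$ to $D$. Then $\mcO_D(D)\equiv dM$ with $d=\deg A/\delta>4$. Hence $D$ is semiample by Theorem \ref{theorem:main}, and so is $L$ by Proposition \ref{proposition:torsion}.
\end{proof}

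\section{Examples}\label{section:example}

The first example shows that positivity is needed in both theorems.

\begin{example}[Totaro {\cite[Theorem 6.1]{Totaro}}]\label{example:totaro}
Let $Q=\mbP^1\times\mbP^1$ over $\Fp$. There are a smooth curve $C\subset Q$ of genus two and a reduced divisor $Z\subset C$ of degree twelve with the following properties. The line bundle $N=\mcO_C(C)\otimes\mcO_C(-Z)$ has order $p$, and the strict transform $\widetilde C$ on the blowup $S$ of $Q$ along $Z$ is not semiample.

The normal bundle of $\widetilde C$ is $N$, so Theorem \ref{theorem:main} fails for $r=0$. The divisor $\widetilde C\times T\subset S\times T$ shows that $A$ cannot be assumed merely nef in Theorem \ref{theorem:family}.
\end{example}

The next example shows that Theorem \ref{theorem:main} is special to $\Fp$.

\begin{example}\label{example:fields}
Let $k$ be an algebraically closed field which is not algebraic over a finite field. Choose an elliptic curve $E$ over $k$ with a non-torsion line bundle $P$ of degree zero. For positive integers $r$ and $d$, put $N=P\boxtimes\mcO(d)$ on $E\times\mbP^r$. The bundle $\mbP(\mcO\oplus N)$ has a section $D$ with normal bundle $N$, which is numerically $d$ times the pullback of $\mcO(1)$. No positive power of $N$ has a section, so $D$ is not semiample.
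\end{example}

Finally, the bound on $d$ cannot be weakened to $d>0$.

\begin{example}\label{example:half}
Let $p=2$, and keep the notation of Example \ref{example:totaro}. Choose a base point free pencil $\{Z_t\}_{t\in\mbP^1}$ on $C$ containing $Z$. Let $\mcE$ be the kernel of the corresponding surjection $\mcO_Q^{\oplus2}\to\mcO_C(Z)$. Let $X\to Q$ be the bundle of lines in $\mcE$, and let $L$ be the dual of the tautological subbundle.

The inclusion $\mcE\to\mcO_Q^{\oplus2}$ defines a pencil $\{D_t\}\subset|L|$. The linear form $\mcE\to\mcO_Q$ defining $D_t$ has the ideal of $Z_t$ as its image, so $D_t$ is the blowup of $Q$ along $Z_t$. It is a hypersurface with isolated singularities, hence normal. Since $H^1(X,\mcO_X)=H^2(X,L^{-1})=0$, we have $H^1(D_t,\mcO_{D_t})=0$.

The base locus of the pencil is a smooth curve $\Gamma\cong C$. On each $D_t$ it is the strict transform of $C$, so $L|_{D_t}=\mcO_{D_t}(\Gamma)$ and $L|_\Gamma=N$. One member of the pencil is Totaro's surface, so $L$ is not semiample.

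Blow up $X$ along $\Gamma$. The exceptional divisor is $E\cong C\times\mbP^1$, with $\mcO_E(-E)=N^{-1}\boxtimes\mcO(1)$. The pullback of $L^2$ is trivial on $E$, so its restriction to $2E$ comes from a class in
\[
H^1\big(E,\mcO_E(-E)\big)=H^1(C,N^{-1})\otimes H^0\big(\mbP^1,\mcO(1)\big).
\]
By Riemann--Roch, $H^1(C,N^{-1})$ is one-dimensional. So this class vanishes at some $t_0\in\mbP^1$.

On $D=D_{t_0}$, the line bundle $\mcO_{2\Gamma}(2\Gamma)$ is therefore trivial. As $H^1(D,\mcO_D)=0$, a trivializing section lifts to $D$, and $M=\mcO_D(2\Gamma)$ is globally generated. Since $\Gamma^2=0$, it maps $D$ onto a curve. Thus $D$ is a normal prime divisor on a smooth rational threefold, with $r=1$ and $d=1/2$, and it is not semiample.
\end{example}

This leaves a gap between the example and the theorem.

\begin{question}
Does Theorem \ref{theorem:main} hold for all $r\ge1$ and $d\ge1$?
\end{question}

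\end{document}
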